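\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\capa}{\mathrm{cap}_\beta}
\newcommand{\Xs}{X_{\mathrm s}}
\newcommand{\Xm}{X_{\mathrm m}}
\newcommand{\Gm}{\Gamma_{\mathrm m}}
\newcommand{\Lc}{L_{\mathrm c}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\zz}{\mathbf{0}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Sum of exit times in a series of metastable states:\\
the exact range of the addition rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cirillo, Nardi and Spitoni proved that mean exit times add up along a series of two metastable states of a reversible chain on a fixed finite space. We determine when such a rule holds. On a fixed space we give a weighted rule, valid for every energy landscape and without reversibility. For the Blume--Capel model with all single--site flips allowed, we show that the unweighted rule holds if and only if the side $L$ of the torus is even, which corrects published statements. Our main result concerns $n+1$ spin values, unit jumps, and a torus growing with the inverse temperature $\beta$. The addition rule for the $n$ metastable phases then holds, with its sharp prefactor, if and only if $L^3=o(e^{\beta(\Gamma-1+h/2)})$, where $h$ is the field and $\Gamma$ the energy of the critical droplet. In this range the exit times are asymptotically independent and exponential.
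\end{abstract}

\section{Introduction}
\label{s:int}

At low temperature a stochastic lattice system can stay close to a local minimum of the energy for a very long time. In a fixed volume two theories describe this time. The \emph{pathwise approach} \cite{OV} gives its exponential order and the typical trajectories. The \emph{potential theoretic approach} \cite{BEGK,BM} gives the prefactor of its mean and, through trace processes, a reduced dynamics among the wells \cite{BL,LX}.

When several wells of the same depth are met in succession, one expects their exit times to add up. Cirillo, Nardi and Spitoni \cite{CNS} proved this \emph{addition rule} for a reversible chain on a fixed finite space with one ground state and two metastable states. They assume the \emph{series condition}: the lower metastable state is visited with probability tending to one. Bet, Jacquier and Nardi \cite{BJN} extended the rule to series with degenerate states. The main example is the Blume--Capel model with zero chemical potential and field $h$, for which the rule is stated in \cite{CNS,LL}. Landim, Lemire and Mourragui \cite{LLM} studied its reduced dynamics on a torus of growing side $L$, under conditions which imply $L=o(e^{\beta h})$.

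Larger volumes have been treated for the Ising model, which has a single metastable phase. The relaxation time is known on the exponential scale \cite{DS,CM}, and so is the volume at which the growth of droplets starts to matter. Bovier, den Hollander and Spitoni \cite{BHS} computed the prefactor of the mean time needed to create a droplet of up to about twice the critical size, starting from a last--exit biased distribution. They left open both the later growth of the droplet and the case of other initial distributions.

In this paper we give three necessary and sufficient conditions for the addition rule. The first is general. On a fixed space the mean transition time is always the sum of the exit times weighted by the probabilities of visit, so the series condition is necessary as well as sufficient (Theorem~\ref{t:gen}). No assumption on the landscape is needed, nor is reversibility. This part is elementary. A related formula for reversible chains is in \cite[Section~3]{LL}, and recursive algorithms for hitting times are in \cite{Si}.

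The weights matter in the very example treated in \cite{CNS,LL}. There a minus spin may flip directly to plus. We show that, when $L$ is odd, this lets the system skip the zero configuration with a probability that does not vanish. The rule therefore holds if and only if $L$ is even (Theorem~\ref{t:bc}).

Our main result is Theorem~\ref{t:large}. It concerns spins with $n+1$ values that change by one unit at a time, as in \cite{MO} for $n=2$, on a torus of arbitrary size. The addition rule holds if and only if $L=o(\Lc)$, where $\Lc$ is explicit and $\beta^{-1}\log\Lc\sim4/(3h)$ for small $h$. In that range we also obtain the joint law of the $n$ exit times. For $n=1$ this gives the prefactor and the exponential law of the Ising relaxation time, from the all--minus configuration, throughout the single--droplet regime.

The proof uses three ideas from earlier work. An attractive system started from an extremal state has a monotone density with respect to equilibrium \cite{PW}. Droplets grow line by line, and their speed can be bounded by counting chronological paths \cite{KS,DS}. The metastable phase can be represented by a restricted dynamics \cite{DS,CM}. The main new step is a differential inequality, with the sharp constant, that links the nucleation times of consecutive phases. It holds in every volume and does not require the system to relax between two nucleations.

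Section~\ref{s:gen} states the general result and Section~\ref{s:proof} proves it. Section~\ref{s:bc} treats the Blume--Capel model in a fixed volume, and Section~\ref{s:large} treats large volumes. Standard estimates are collected in two appendices.

\section{Model and results}
\label{s:gen}

We introduce a class of chains containing that of \cite{CNS} and state the weighted addition rule. Throughout the paper, limits are taken as $\beta\to\infty$. The letters $c,C,\delta$ denote positive constants independent of $\beta$, which may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$ for large $\beta$.

\subsection{Markov chains with rare transitions}

Let $p_\beta$ be an irreducible transition matrix on a finite set $X$, with stationary measure $\mu_\beta$. We only assume that
\[
p_\beta(x,y)\asymp e^{-\beta\Delta(x,y)}\qquad(x\ne y)
\]
for some \emph{cost} $\Delta$ with values in $[0,\infty]$. By the Markov chain tree formula there is an \emph{energy} $H$ such that $\mu_\beta(x)\asymp e^{-\beta H(x)}/Z_\beta$, where $Z_\beta=\sum_xe^{-\beta H(x)}$. Let $\tau_Y$ and $\tau^+_Y$ be the first times $t\ge0$ and $t\ge1$ at which the chain is in $Y$. The \emph{capacity} of two disjoint sets is
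\[
\capa(Y,Z)=\sum_{y\in Y}\mu_\beta(y)\,\PP_y(\tau_Z<\tau_Y^+).
\]

\subsection{Energy landscape and metastable states}

The \emph{communication height} $\Phi(Y,Z)$ is the minimum, over paths $\omega$ from $Y$ to $Z$, of $\max_i[H(\omega_i)+\Delta(\omega_i,\omega_{i+1})]$. Let $\Xs$ be the set of minima of $H$, and suppose $\Xs\ne X$. The \emph{stability level} of $x\notin\Xs$ is
\[
V_x=\Phi\big(x,\{z:H(z)<H(x)\}\big)-H(x).
\]
Let $\Gm$ be its maximum. The \emph{metastable states} are those that attain it, and they form the set $\Xm$. For $y\in\Xm$ let $J_y=\{z\in\Xm\cup\Xs:H(z)<H(y)\}$.

\subsection{The weighted addition rule}

\begin{theorem}
\label{t:gen}
For every $x\in X$,
\begin{equation}
\label{e:gen}
\EE_x[\tau_{\Xs}]=\sum_{y\in\Xm}\PP_x(\tau_y<\tau_{\Xs})\,
\frac{\mu_\beta(y)}{\capa(y,J_y)}+O\big(e^{\beta(\Gm-\delta)}\big),
\end{equation}
and $\mu_\beta(y)/\capa(y,J_y)\asymp e^{\beta\Gm}$ for every $y\in\Xm$. In particular,
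\[
\EE_x[\tau_{\Xs}]=[1+o(1)]\sum_{y\in\Xm}\frac{\mu_\beta(y)}{\capa(y,J_y)}
\]
if and only if $\PP_x(\tau_y<\tau_{\Xs})\to1$ for every $y\in\Xm$.
\end{theorem}

The addition theorem of \cite{CNS} is the ``if'' part for a reversible chain with one ground state and two metastable states of different energies.

\section{Proof of the general result}
\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:gen}]
From $y\notin\Xs$ one reaches a state of lower energy along a path of height $H(y)+V_y$. By induction on the energy,
\begin{equation}
\label{e:down}
\Phi(y,\Xs)\le H(y)+\Gm,\quad\text{with equality if and only if }y\in\Xm .
\end{equation}
By Proposition~\ref{p:app}(i), the states $y\notin\Xm$ therefore contribute $O(e^{\beta(\Gm-\delta)})$ to the identity \eqref{e:green} with $Z=\Xs$.

Let $y\in\Xm$. Then $\Phi(y,J_y)=H(y)+\Gm$, which gives the order of $\mu_\beta(y)/\capa(y,J_y)$. The strong Markov property gives
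\[
\capa(y,J_y)\ge\capa(y,\Xs)\ge\capa(y,J_y)\min_{z\in J_y}\PP_z(\tau_{\Xs}<\tau_y).
\]
For $z\in J_y\setminus\Xs$ we have $\Phi(z,y)=\Phi(y,z)\ge H(y)+\Gm>\Phi(z,\Xs)$, by \eqref{e:down}. The minimum is thus $1-O(e^{-\delta\beta})$ by Proposition~\ref{p:app}(ii), and \eqref{e:gen} follows. The last assertion holds because all the ratios have the same order.
\end{proof}

\section{Application to the Blume--Capel model}
\label{s:bc}

Let $\Lambda$ be the two--dimensional torus of side $L$. For the rest of the paper we fix $0<h<1$ with $2/h$ not an integer, and we set
\begin{equation}
\label{e:ham}
H(\sigma)=\sum_{\langle x,y\rangle}(\sigma(x)-\sigma(y))^2-h\sum_{x\in\Lambda}\sigma(x),
\end{equation}
where $\langle x,y\rangle$ runs over the bonds. Define
\[
\ell=\lfloor2/h\rfloor+1,\qquad\gamma=2-h,\qquad\Gamma=4\ell-h[\ell(\ell-1)+1].
\]
Since $\Gamma=4/h+\gamma+h(\ell-2/h)(2/h-\ell+1)$, we have
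\begin{equation}
\label{e:Gamma}
7\gamma/2<4/h+\gamma\le\Gamma\le4/h+2-3h/4 .
\end{equation}

For a set of sites $A$ let $E(A)=|\partial A|-h|A|$, where the perimeter $|\partial A|$ is the number of bonds leaving $A$. A \emph{quasi--square} is an $(\ell-1)\times\ell$ rectangle; rectangles may have either orientation. A \emph{critical droplet} is a quasi--square with one more site, the \emph{protuberance}, attached to a long side. Critical droplets have $E=\Gamma$, and we denote their family by $\cP$. We shall use the following elementary fact.
\begin{itemize}
\item[(R)] Removing from a rectangle, site by site, a side of length less than $\ell$ lowers $E$, with a barrier at most $h(\ell-2)<\gamma$. Adding a line along a side of length at least $\ell$ lowers $E$, with a barrier at most $\gamma$.
\end{itemize}

In this section the model is exactly that of \cite{CNS}. The spins take the values $-1,0,+1$, and $L\ge7/h^2$ is fixed. If $\sigma$ and $\eta$ differ at one site, then $p_\beta(\sigma,\eta)=e^{-\beta[H(\eta)-H(\sigma)]_+}/(2L^2)$. The constant configurations are $\dd$, $\zz$ and $\uu$, in increasing order. We write $\zeta_A$ for the configuration with zeros on $A$ and minuses elsewhere.

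The first lemma collects known facts that do not rely on the series condition. Item (i) is from \cite[Theorems~4.10 and~4.14]{CN}. Item (ii) is from \cite[Section~4]{CNS}; see also \cite[Proposition~2.3]{LL}.

\begin{lemma}
\label{l:known}
{\rm(i)} We have $\Xs=\{\uu\}$, $\Xm=\{\dd,\zz\}$ and $\Gm=\Gamma$. With probability tending to one, the chain started at $\dd$ visits $\{\zeta_K:K\in\cP\}$ before $\uu$.

{\rm(ii)} Both $\mu_\beta(\dd)/\capa(\dd,\{\zz,\uu\})$ and $\mu_\beta(\zz)/\capa(\zz,\uu)$ equal $\frac{3e^{\beta\Gamma}}{2(2\ell-1)}[1+o(1)]$.
\end{lemma}

The limit $p=\lim\PP_\dd(\tau_\uu<\tau_\zz)$ exists, because this probability is a ratio of finite linear combinations of exponentials in $\beta$.

\begin{lemma}
\label{l:odd}
If $L$ is odd, then $0<p<1$.
\end{lemma}

\begin{lemma}
\label{l:even}
If $L$ is even, then $p=0$.
\end{lemma}

Together with Theorem~\ref{t:gen}, the three lemmas give the following result.

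\begin{theorem}
\label{t:bc}
We have
\[
\EE_\dd[\tau_\uu]=(2-p)\,\frac{3e^{\beta\Gamma}}{2(2\ell-1)}\,[1+o(1)],
\]
and $p=0$ if and only if $L$ is even.
\end{theorem}

The value $p=0$ is asserted regardless of parity in \cite[Section~4]{CNS} and, for the same chain in continuous time, in \cite[Propositions~2.1 and~2.4]{LL}. The argument of \cite{CNS} takes $\zz$ to be the only downhill exit from a single minus in a sea of zeros. However, flipping that spin to plus also lowers the energy. Our lower bound on $p$ decays with $L$, so it does not contradict the results of \cite{LLM} for $L\to\infty$.

\subsection{Some more notation}

Let $m$ be the sum of the four spins next to a site. Flipping the spin at that site changes the energy by
\begin{equation}
\label{e:costs}
-4-2m-h\quad(-\to0),\qquad 4-2m-h\quad(0\to+),\qquad-4m-2h\quad(-\to+),
\end{equation}
and by the opposite amounts for the reverse flips. A move is \emph{downhill} if the change is negative; the change is never zero.

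A \emph{slab} is a rectangle with both sides in $[\ell,L-2]$, or a stripe around the torus with width in $[2,L-2]$. For a slab $R$, let $\mathcal A_R$ be the set of configurations that can be reached from $\zeta_R$ staying strictly below the energy $H(\zeta_R)+\gamma$. As in \cite{CNS}, we have:
\begin{itemize}
\item[(S)] $\mathcal A_R$ contains neither $\zz$ nor $\uu$. The minima of $H$ on its external boundary are obtained from $\zeta_R$ by attaching one zero to $R$.
\end{itemize}
For a stripe, every other move costs more than $\gamma$. For a rectangle, let $A\subset R$ with $k=|R\setminus A|\le\ell-1$. Then $A$ meets every row and column of $R$, so $E(A)-E(R)=2i+hk$ with $i\ge0$ an integer. This number is never $\gamma$, and it exceeds $\gamma$ if $k=\ell-1$. From $\zeta_A$, creating a zero outside $R$ costs at least $\gamma$, and a plus costs at least $4-h$ more than a zero at the same site. This proves (S).

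\subsection{Proof of the lemmas on the parity of the torus}

\begin{proof}[Proof of Lemma~\ref{l:odd}]
Fix $z\in\{\zz,\uu\}$. Write $\sigma\Rightarrow\eta$ if $\Phi(\sigma,z)\ge H(\sigma)+\gamma$ and some self--avoiding path from $\sigma$ to $\eta$, not containing $z$, consists of one move of cost $\gamma$ followed by downhill moves. An excursion from $\sigma$ then follows this path with probability at least $ce^{-\beta\gamma}$. It reaches $z$ with probability at most $Ce^{-\beta\gamma}$, by Proposition~\ref{p:app}(i). Hence $\sigma\Rightarrow\eta$ implies $\PP_\sigma(\tau_\eta<\tau_z)\ge c$.

Let $Q$ be a quasi--square. By (R) and Lemma~\ref{l:known},
\[
\Phi(\dd,\zeta_Q)<H(\dd)+\Gamma\le\Phi(\dd,z).
\]
So $\PP_\dd(\tau_{\zeta_Q}<\tau_z)\to1$ and $\Phi(\zeta_Q,z)\ge H(\zeta_Q)+\gamma$. By (S), finitely many steps $\Rightarrow$ lead from $Q$ to an $\ell\times\ell$ square, then to an $\ell\times(L-2)$ rectangle, to a stripe of width $\ell$, and to a stripe of width $L-2$. If $z=\uu$, one more step leads to $\zz$. Thus $p<1$.

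Now let $z=\zz$, and let the remaining minuses be the sites $(i,0)$ and $(i,1)$, $0\le i<L$. Flip $(0,0)$ to zero, at cost $\gamma$, and continue as follows.
\begin{enumerate}
\item Flip to zero $(0,1)$, then $(1,0),(2,0),\dots,(L-2,0)$, and then $(2,1),(4,1),\dots,(L-1,1)$. Each flip has $m=-2$.
\item The minuses left are $(1,1),(3,1),\dots,(L-2,1)$ and $(L-1,0)$, and no two are adjacent. Flip them to plus. Each flip has $m=0$.
\item Flip to plus $(2,1),(4,1),\dots,(L-1,1)$, then $(0,1)$, and then $(0,0),(1,0),\dots,(L-2,0)$. Each flip has $m\ge2$.
\end{enumerate}
All these moves are downhill by \eqref{e:costs}. They avoid $\zz$ and end in a stripe of pluses of width two in a sea of zeros. From a stripe of pluses with width in $[2,L-2]$ every move costs at least $\gamma$. Further steps $\Rightarrow$ therefore widen the stripe and lead to $\uu$. Thus $p>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:even}]
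All statements about trajectories below hold with probability tending to one. Let $R$ be a slab. The chain started at $\zeta_R$ leaves the cycle $\mathcal A_R$ through a minimum of $H$ on its external boundary \cite[Theorem~6.23]{OV}. By (S), it does so by attaching a zero to a side of $R$.

Let $G$ be the line of sites along that side. If that side faces a gap of width two, let $G$ consist instead of both lines of the gap. Then $R'=R\cup G$ is a slab or $\Lambda$. We show that the chain either returns to $\zeta_R$ or reaches $\zeta_{R'}$, without visiting $\uu$, and that the second outcome has probability at least $c$.

\emph{Step 1: the minuses leave $G$.} Let $Y_1$ be the set of configurations that agree with $\zeta_R$ outside $G$ and have no plus next to a minus. Each site of $G$ has a neighbor in $R$. Each site of $R$ has at least two neighbors in $R$ and at most one in $G$. Each site outside $R'$ has at least three neighbors outside $R'$. By \eqref{e:costs}, the moves leaving $Y_1$ have the following costs.
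\begin{itemize}
\item A flip outside $R'$ costs at least $\gamma$.
\item A flip in $R$ costs at least $\gamma$, except that a zero with two minus neighbors becomes a minus at cost $h$.
\item Creating in $G$ a plus next to a minus, or a minus next to a plus, costs at least $\gamma$.
\end{itemize}
If $G$ contains both a minus and a spin that is not a minus, then some minus in $G$ has $m\ge-2$. So a downhill path in $Y_1$ removes all minuses from $G$. By Proposition~\ref{p:app}(iv) with $V=0$, the chain makes only downhill moves until it returns to $\zeta_R$ or has no minus in $G$. The second outcome has probability at least $c$. If $G$ is a single line, no configuration of $Y_1$ contains a plus, and the chain is then at $\zeta_{R'}$. From now on $G$ consists of two lines. We write $P$ and $M$ for the sets of pluses and minuses.

\emph{Step 2: parity.} Suppose $R'=\Lambda$, and let $W$ be the first sum in \eqref{e:ham}, an even integer. At the start of Step~1, $W=|\partial M|=2L+2$. Downhill moves do not increase $W$. Those in $Y_1$ that preserve $W$ are of three kinds: $0\to+$; $-\to0$ with two minus neighbors; and $-\to+$ with no minus neighbor. Each preserves $|\partial M|$ modulo $4$. Since $L$ is even, $|\partial M|\equiv2\pmod4$ as long as $W=2L+2$, and in particular $M\ne\emptyset$. Hence, when the last minus disappears,
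\begin{equation}
\label{e:parity}
|\partial P|\le2L\qquad\text{and}\qquad P\ne G .
\end{equation}
The second property holds because that minus had no plus neighbor.

\emph{Step 3: the pluses disappear.} Let $Y_2$ consist of the configurations of $Y_1$ that have no minus in $G$ and, if $R'=\Lambda$, satisfy \eqref{e:parity}. Every move leaving $Y_2$ costs more than $h$. Indeed, no site of $R'$ now has two minus neighbors, and a flip $+\to-$ costs at least $2h$. If $R'=\Lambda$, increasing $|\partial P|$ costs at least $\gamma$, and $P=G$ cannot be reached in one move, since $G$ with one site removed has perimeter $2L+2$.

Suppose $P\ne\emptyset$, and view $G$ as a ladder with rungs of two sites. If $R'\ne\Lambda$ or some rung misses $P$, consider an end rung of a maximal run of rungs meeting $P$. It contains either a plus with at most one plus neighbor, or two pluses with two plus neighbors each. In the remaining case \eqref{e:parity} forces $P$ to be one full line. In all cases, turning one plus or two adjacent pluses to zero lowers both $H$ and $|\partial P|$, with a barrier at most $h$. Iterating gives $\Phi(\sigma,\zeta_{R'})\le H(\sigma)+h$ on $Y_2\setminus\{\zeta_{R'}\}$. By Proposition~\ref{p:app}(iv) with $V=h$, the chain reaches $\zeta_{R'}$ within $Y_2$.

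The number of returns to $\zeta_R$ is tight. By induction, the chain started at $\zeta_R$ visits $\zz$ before $\uu$, for every slab $R$. Finally, from $\dd$ it reaches a critical droplet before $\uu$. Step~1 applies with $R$ the quasi--square. So the chain reaches an $\ell\times\ell$ square with probability at least $c$, and otherwise it reaches the quasi--square. From there it returns to $\dd$ before $\uu$, by (R) and Proposition~\ref{p:app}(ii). The number of these attempts is also tight, and the lemma follows.
\end{proof}

\section{Series of arbitrary length in large volume}
\label{s:large}

We now fix $n\ge1$ and let the spins take the values $0,1,\dots,n$, with the Hamiltonian \eqref{e:ham}. Time is continuous. Each move $\sigma\to\eta$ that changes one spin by one unit has rate $e^{-\beta[H(\eta)-H(\sigma)]_+}$. For $n=1$ this is the Ising model. For $n=2$ it is the Blume--Capel model without direct flips between the extreme values. The side $L=L(\beta)\ge5\ell^2$ is arbitrary, and constants do not depend on it.

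The process $\sigma_t$ starts from the lowest configuration $\dd$, and the highest one, $\uu$, is the ground state. In a large volume even the equilibrium system is rarely at $\uu$, since $\mu_\beta(\uu)\le e^{\beta(4+h)}/L^2$. We therefore detect the phases by majority. Let
\[
A_j(\sigma)=\{x:\sigma(x)\ge j\},\qquad T_j=\inf\{t\ge0:|A_j(\sigma_t)|\ge L^2/2\},
\]
so that $T_0=0$, and put
\[
\theta=\frac{3\,e^{\beta\Gamma}}{4(2\ell-1)L^2},\qquad\Lc=e^{\beta(\Gamma-\gamma/2)/3}.
\]
Multiplying $\theta$ by $2L^2$, to pass to discrete time, gives the quantity in Lemma~\ref{l:known}(ii). Let $G_j$ be the distribution function of a sum of $j$ independent exponential variables of mean one. In the next three lemmas, $1\le j\le n$ and $t>0$ are arbitrary and fixed.

\begin{lemma}
\label{l:lower}
If $\theta\to\infty$, then $\limsup\PP(T_j\le t\theta)\le G_j(t)$.
\end{lemma}

\begin{lemma}
\label{l:upper}
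Let $L=o(\Lc)$ be constant or tend to infinity, and let $0<\varepsilon<1$. On an enlarged probability space there are variables $0=\Sigma_0\le\dots\le\Sigma_n$ whose increments, divided by $\theta$, converge in law to independent exponential variables of rate $1-\varepsilon$, and such that $\PP(\Sigma_j\le t\theta<T_j)\to0$ for all $j$ and $t$. If $L^2e^{-\beta(4+h)}\to0$, then also $\PP(\Sigma_n\le t\theta<\tau_\uu)\to0$.
\end{lemma}

\begin{lemma}
\label{l:speed}
If $L/\Lc\to\lambda\in(0,\infty]$, then $\limsup\PP(T_j\le t\theta)\le Ct^{j+1}\lambda^{-3}$, where $C$ depends only on $n$ and $h$.
\end{lemma}

\begin{theorem}
\label{t:large}
The addition rule
\[
\EE[T_n]=n\,\frac{3\,e^{\beta\Gamma}}{4(2\ell-1)L^2}\,[1+o(1)]
\]
holds if and only if $L/\Lc\to0$. More precisely:
\begin{itemize}
\item[\rm(i)] If $L/\Lc\to0$, the variables $(T_j-T_{j-1})/\theta$, $1\le j\le n$, converge in law, and with all moments, to independent exponential variables of mean one. If also $L^2e^{-\beta(4+h)}\to0$, the same holds with $\tau_\uu$ in place of $T_n$.
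\item[\rm(ii)] If $\liminf L/\Lc>0$, then $\liminf\EE[T_j]/\theta>j$ for $1\le j\le n$. If $L/\Lc\to\infty$, then $T_1/\theta\to\infty$ in probability.
\end{itemize}
\end{theorem}

\begin{proof}
Note that $L=O(\Lc)$ implies $\theta\ge ce^{\beta(\Gamma+\gamma)/3}\to\infty$.

(i) Passing to subsequences, we may assume that $L$ is constant or tends to infinity. By Lemmas~\ref{l:lower} and~\ref{l:upper}, the symmetric difference of $\{T_j\le t\theta\}$ and $\{\Sigma_j\le t\theta\}$ has probability at most $G_j(t)-G_j((1-\varepsilon)t)+o(1)$. Letting $\varepsilon\to0$ gives the convergence of the joint distribution functions. The dynamics is attractive (Section~\ref{s:graph}), and $T_j$ is the hitting time of an increasing set from the lowest state. Hence $\PP(T_j>k\theta)\le\PP(T_j>\theta)^k$ for all integers $k\ge1$, and the moments converge. The same argument applies to $\tau_\uu\ge T_n$.

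(ii) We may assume $L/\Lc\to\lambda\in(0,\infty]$. If $\lambda=\infty$, apply Lemma~\ref{l:speed}. Otherwise Lemmas~\ref{l:lower} and~\ref{l:speed} and Fatou's lemma give
\[
\liminf\EE[T_j]/\theta\ge\int_0^\infty\big(1-\min\{G_j(t),Ct^{j+1}\lambda^{-3}\}\big)\,dt .
\]
This exceeds $j$, because $G_j(t)\sim t^j/j!$ as $t\to0$.
\end{proof}

\subsection{Graphical construction}
\label{s:graph}

Let $D_x(\sigma)=\sum_{y\sim x}(\sigma(y)-\sigma(x))$. Raising $\sigma(x)$ changes $H$ by $4-h-2D_x$, and lowering it changes $H$ by $4+h+2D_x$. The rate of raising is thus $1$ if $D_x\ge2$, is $e^{-\beta\gamma}$ if $D_x=1$, and is smaller otherwise.

To each site and each \emph{level} $i\in\{1,\dots,n\}$ attach two independent Poisson clocks of rate one. One proposes the move $i-1\to i$ and the other the move $i\to i-1$. Each ring carries an independent uniform mark in $[0,1]$. The move is made if the spin has the required initial value and the mark is at most the rate of the move. This coupling preserves the order of configurations. It still does so if some upward moves of the lower process are suppressed.

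Since $k^2\ge|k|$ for integers $k$, we have
\begin{equation}
\label{e:levels}
H(\sigma)\ge\sum_{i\ge1}E(A_i(\sigma)),
\end{equation}
with equality if neighboring spins differ by at most one. We also use the isoperimetric inequality $|\partial A|\ge4\sqrt{|A|}$ for finite subsets of $\mathbb Z^2$.

\subsection{Lower bound on the exit times}
\label{s:lower}

Call a connected set \emph{small} if it has at most $\ell(\ell-1)$ sites or fits in an $(\ell-1)\times(\ell+1)$ rectangle. Call it \emph{admissible} if it is small or belongs to $\cP$. Admissible sets have fewer than $\ell^2$ sites, and their connected proper subsets are small. Critical droplets are not small.

\begin{lemma}
\label{l:iso}
{\rm(i)} Every admissible set $K$ has $E(K)\ge4-h$.

{\rm(ii)} Let $K$ be connected and not small, let $x\in K$, and suppose that all components of $K\setminus\{x\}$ are small. Then $\max\{E(K),E(K\setminus\{x\})\}\ge\Gamma+\delta$, unless $K\in\cP$ and $x$ is its protuberance.
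\end{lemma}

\begin{proof}
All these sets have fewer than $4\ell^2$ sites, so we may regard them as subsets of $\mathbb Z^2$. The function $4\sqrt k-hk=4/h-h(\sqrt k-2/h)^2$ is concave, and it is at least $4/h-h$ on $[(\ell-1)^2,\ell^2]$. Let $\varphi(k)=\min\{4\sqrt k-hk,\,4/h-h\}$ on $[0,\ell^2]$, and extend it by a constant. Then $\varphi$ is concave and nondecreasing, $\varphi(0)=0$, and $\varphi(1)=4-h$. Since $E(K)\ge\varphi(|K|)$ for admissible $K$, item (i) follows.

For (ii), let $U=K\setminus\{x\}$, so that $|U|\ge\ell(\ell-1)$. If $U$ is disconnected, concavity and \eqref{e:Gamma} give
\[
E(U)\ge\varphi(1)+\varphi(|U|-1)=4/h+4-2h>\Gamma .
\]
Suppose that $U$ is connected and $|U|=\ell(\ell-1)$. Either $|\partial U|\ge4\ell$, and then $E(U)\ge\Gamma+h$, or $U$ is a quasi--square. In the latter case $x$ is attached to a long side, because $K$ is not small. Finally, suppose that $U$ is connected and $|U|>\ell(\ell-1)$. Its circumscribed rectangle is then $(\ell-1)\times(\ell+1)$, and $x$ lies outside it. Hence $E(K)\ge4\ell+2-h\ell^2=\Gamma+2-h(\ell-1)>\Gamma$.
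\end{proof}

For $K\in\cP$, let $k_K$ be the number of sites outside $K$ with two neighbors in $K$. It is $1$ if the protuberance is at an end of its side and $2$ otherwise. Put $\psi_K=k_K/(k_K+1)$. The usual count \cite{BM} gives
\begin{equation}
\label{e:count}
\sum_{K\in\cP}\psi_K=4L^2\Big(2\cdot\frac12+(\ell-2)\frac23\Big)=\frac{e^{\beta\Gamma}}{\theta}.
\end{equation}

Fix $j$, and call the components of $A_j(\sigma)$ \emph{clusters}. Let $\cS_j$ be the set of configurations whose clusters are all admissible. It is a decreasing set, and $\cS_j\subset\cS_{j+1}$. Call a measure $\rho$ on $\cS_j$ \emph{tame} if its mass is at most one and $\rho(\sigma)e^{\beta H(\sigma)}$ is a decreasing function of $\sigma$. For $(K,x)$ as in Lemma~\ref{l:iso}(ii), let $I_\rho(K,x)$ be the $\rho$--integral of the rate at which $x$ joins $A_j$ and thereby makes $K$ a cluster.

\begin{lemma}
\label{l:tame}
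If $\rho$ is tame, then for every set $U$ and every such pair $(K,x)$,
\begin{align}
\rho(U\text{ is a union of clusters})&\le n^{|U|}e^{-\beta E(U)},\label{e:peierls}\\
I_\rho(K,x)&\le Ce^{-\beta\max\{E(K),E(K\setminus\{x\})\}}.\label{e:flux}
\end{align}
The bound \eqref{e:peierls} gains a factor $e^{-\beta(4-h)}$ if we also require a spin larger than $j$ in $U$. If $K\in\cP$ has protuberance $x$, then
\begin{equation}
\label{e:fluxc}
I_\rho(K,x)\le e^{-\beta\Gamma}\big[\rho(\sigma(x)=j-1)+Ce^{-\beta(4-h)}\big].
\end{equation}
Moreover, for large $\beta$ and every site $x$,
\begin{equation}
\label{e:dens}
\rho(\sigma(x)\ge j)\le Ce^{-\beta(4-h)},\qquad\rho(|A_j|\ge L^2/5)\le e^{-\beta(\Gamma+1)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $U$ be a union of clusters of $\sigma$. Let $\zeta$ be obtained from $\sigma$ by setting the spins in $U$ to $j-1$, and let $\omega=\sigma-\zeta$. Expanding the squares and using \eqref{e:levels},
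\begin{equation}
\label{e:erase}
H(\sigma)-H(\zeta)=H(\omega)+2\!\!\sum_{y\in U,\,z\notin U,\,y\sim z}\!\!\omega(y)(j-1-\sigma(z))
\ge E(U)+\sum_{i\ge2}E(A_i(\omega)).
\end{equation}
By Lemma~\ref{l:iso}(i), the last sum is at least $4-h$, unless $\sigma=j$ on $U$, when it vanishes. Tameness gives $\rho(\sigma)\le\rho(\zeta)e^{-\beta[H(\sigma)-H(\zeta)]}$. Given $U$, each $\zeta$ arises from at most $n^{|U|}$ configurations $\sigma$, and from at most one with $\sigma=j$ on $U$. This proves \eqref{e:peierls} and its refinement.

Next take $U=K\setminus\{x\}$, and let $\sigma'$ be the configuration after the move. The product of $\rho(\sigma)$ and the rate is at most
\[
\rho(\zeta)\,e^{-\beta[\max\{H(\sigma),H(\sigma')\}-H(\zeta)]}.
\]
Inequality \eqref{e:erase} also holds for $(\sigma',K)$, with the same $\zeta$ and the same last sum. Since $\zeta(x)=j-1$, summing over $\sigma$ gives \eqref{e:flux} and \eqref{e:fluxc}.

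The first bound in \eqref{e:dens} follows by summing \eqref{e:peierls} over the admissible sets containing $x$. On $\cS_j$ we have $E(A_j)\ge3|A_j|/\ell^2$. So the second quantity is at most $(n+1)^{L^2}e^{-3\beta L^2/(5\ell^2)}$, which suffices because $L\ge5\ell^2$ and $\Gamma<4\ell$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:lower}]
Let $\tau^j$ be the exit time from $\cS_j$. Set $F_j(t)=\PP(\tau^j\le t\theta)$ and $F_0=1$, and let $\rho_t(\sigma)=\PP(\sigma_{t\theta}=\sigma,\ \tau^j>t\theta)$. By reversibility, and since $H(\dd)=0$,
\[
\rho_t(\sigma)e^{\beta H(\sigma)}=\PP_\sigma(\sigma_{t\theta}=\dd,\ \tau^j>t\theta).
\]
The right side is decreasing in $\sigma$, so $\rho_t$ is tame at all times. The total jump rate is at most $2L^2$, and $L^2\theta\asymp e^{\beta\Gamma}$. By \eqref{e:dens}, the mean number of jumps made from $\{|A_j|\ge L^2/5\}$ up to time $\min\{\tau^j,t\theta\}$ tends to zero. Hence
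\begin{equation}
\label{e:TF}
\PP(T_j\le t\theta)\le F_j(t)+o(1).
\end{equation}

To bound the growth of $F_j$ with the sharp constant, we add to it the correction
\[
\chi(t)=\sum_{K\in\cP}\psi_K\,\rho_t(K\text{ is a cluster}).
\]
We have $\chi(0)=0$ and, by \eqref{e:peierls}, $0\le\chi\le C/\theta$. When $K\in\cP$ is a cluster, let $a_K$ be the total rate at which sites adjacent to $K$ join $A_j$; every such move leaves $\cS_j$. Let $d_K$ be the rate at which its protuberance $x_K$ leaves $A_j$.

A move leaving $\cS_j$ either enlarges a cluster belonging to $\cP$, or is counted by some $I_{\rho_t}(K,x)$ with $K\notin\cP$. Within $\cS_j$, a set $K\in\cP$ can become a cluster only through the addition of one of its sites. There are at most $CL^2$ pairs $(K,x)$. Lemma~\ref{l:iso}(ii) and \eqref{e:flux} therefore give
\[
\frac{(F_j+\chi)'}{\theta}\le CL^2e^{-\beta(\Gamma+\delta)}+\sum_{K\in\cP}\psi_KI_{\rho_t}(K,x_K)
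+\sum_{K\in\cP}\int_{\{K\text{ is a cluster}\}}\!\!\big[(1-\psi_K)a_K-\psi_Kd_K\big]\,d\rho_t .
\]
Suppose that $\sigma=j$ on $K$ and that no other cluster is within distance two of $K$. Then $d_K=1$ and $a_K\le k_K+Ce^{-\beta\gamma}$, so the integrand is at most $Ce^{-\beta\gamma}$ by the choice of $\psi_K$. On the rest of the domain of integration the integrand is bounded, and the mass is at most $Ce^{-\beta(\Gamma+4-h)}$ by Lemma~\ref{l:tame}. The last sum is thus at most $CL^2e^{-\beta(\Gamma+\delta)}$. Let $o$ be the origin. By \eqref{e:count}, \eqref{e:fluxc} and translation invariance,
\begin{equation}
\label{e:key}
(F_j+\chi)'(t)\le\PP\big(\sigma_{t\theta}(o)\ge j-1,\ \tau^j>t\theta\big)+Ce^{-\delta\beta}
\le F_{j-1}(t)-F_j(t)+Ce^{-\delta\beta}.
\end{equation}
For $j\ge2$, the second inequality uses $\tau^{j-1}\le\tau^j$ and the first bound in \eqref{e:dens} at level $j-1$. So far we have made no assumption on the growth of $L$.

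If $\theta\to\infty$, then $\chi\to0$ uniformly, and integrating \eqref{e:key} gives
\[
F_j(t)\le\int_0^te^{u-t}F_{j-1}(u)\,du+o(1).
\]
By induction $\limsup F_j(t)\le G_j(t)$, and \eqref{e:TF} concludes the proof.
\end{proof}

\subsection{Upper bound on the exit times}

Here $L=o(\Lc)$. Put $s=e^{3\beta\gamma/2}$ and $t_{\mathrm g}=s+Le^{\beta\gamma/2}$. We have $Le^{\beta\gamma/2}/\theta\asymp(L/\Lc)^3$, and $(\Gamma+\gamma)/3>3\gamma/2$ by \eqref{e:Gamma}. Hence $t_{\mathrm g}=o(\theta)$.

Let $\sigma^j_t$ be the process started at $\dd$ that ignores the clocks of levels above $j$. Then $\sigma^0\le\sigma^1\le\dots\le\sigma^n=\sigma$. Fix an integer $r\ge2(\Gamma+1)/h$. If $L\to\infty$, let $Q_i$ be the square of side $2(r+n-i)+1$ centered at the origin. If $L$ is constant, let $Q_i=\Lambda$. The \emph{pyramid} of height $j$ at $x$ is
\[
g^j_x=\sum_{i=1}^j\mathbf 1_{x+Q_i}.
\]
We say that $x$ is \emph{$j$--covered} from the time $S^j_x=\inf\{t:\sigma^j_t\ge g^j_x\}$ onwards, and we set $S^j=\max_xS^j_x$ and $S^0=0$. A configuration \emph{supports} $g^j_x$ if, for each $i\le j$, its set $A_i$ contains a full row and a full column of $x+Q_i$.

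\begin{lemma}
\label{l:pyr}
{\rm(i)} For all $t,u\ge0$,
\[
\PP\big(S^j_x\le t,\ \sigma^j_v(x)<j\text{ for some }v\in[t,t+u]\big)\le C(1+u)e^{-\beta(4+h)}.
\]

{\rm(ii)} If $L\to\infty$, then with probability tending to one $\sigma^j_t$ supports $g^j_x$ for all $j$, all $x$ and all $t\in[S^j_x,\beta\theta]$.
\end{lemma}

\begin{proof}
Write $g=g^j_x$. At time $S^j_x$ start a process $\xi$ from $g$, suppressing the moves that would exceed $g$. Then $\xi\le\sigma^j$ from that time on. The process $\xi$ is reversible and has boundedly many states. So it is at $\zeta$ at a given time with probability at most $e^{-\beta[H(\zeta)-H(g)]}$. Its rates are bounded, so it visits $\zeta$ during a given interval of length $u$ with probability at most $C(1+u)e^{-\beta[H(\zeta)-H(g)]}$.

By \eqref{e:levels}, $H(\zeta)-H(g)\ge\sum_{i\le j}[E(A_i(\zeta))-E(x+Q_i)]$. If $Q_i=\Lambda$, item (i) follows because $E(A)\ge E(\Lambda)+4+h$ for every $A\ne\Lambda$. Otherwise let $Q$ be one of the squares, $q\ge2r+1$ its side, $A\subset Q$, and $k=|Q\setminus A|$. Then $|\partial A|\ge4\sqrt{q^2-k}\ge4q-4k/q$, and so
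\[
E(A)-E(Q)\ge hk/2 .
\]
If $k\ge r$, this is at least $\Gamma+1>4+h$. If $k<r$, then $A$ contains a full row and a full column. Since $L^2\beta\theta e^{-\beta(\Gamma+1)}\to0$, item (ii) follows. If $k<r$ and $A$ misses the center, then $A$ still meets every row and column, and both halves of the central ones. So $|\partial A|\ge4q+4$ and $E(A)-E(Q)\ge4+h$. This gives (i).
\end{proof}

\begin{lemma}
\label{l:growth}
Let $\hat S^j=\max\{S^{j-1},\min_xS^j_x\}$. For a suitable $C$,
\[
\PP\big(\hat S^j\le\beta\theta/2,\ S^j>\hat S^j+Ct_{\mathrm g}\big)\to0 .
\]
\end{lemma}

\begin{proof}
If $L$ is constant, all sites are covered at once. Let $L\to\infty$. We stop all waiting times at the first failure of the property in Lemma~\ref{l:pyr}(ii).

Suppose that a configuration supports $g^j_x$. Then boundedly many upward moves of rate one make it at least $g^j_x$. Indeed, fill $x+Q_1,\dots,x+Q_j$ in this order, each outwards from its full row and column. When a site is raised to $i$, all its neighbors are at least $i-1$ and two of them are at least $i$.

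At times $t\ge S^{j-1}$, the process $\sigma^j\ge\sigma^{j-1}$ supports every $g_y^{j-1}$. Conditionally on the past, we therefore have two rules.
\begin{itemize}
\item[(a)] If a neighbor $x$ of $y$ is $j$--covered at time $t$, then $y$ is $j$--covered at time $t+1$ with probability at least $ce^{-\beta\gamma}$. To see this, restore $g^j_x$ and $g^{j-1}_y$, and then fill the missing side of $y+Q_j$. The first site of that side has $D\ge1$ and the later ones have $D\ge2$.
\item[(b)] If a horizontal and a vertical neighbor of $y$ are $j$--covered, this probability is at least $c$. After the pyramids are restored, at most a corner of $y+Q_j$ is missing, and it has $D\ge2$.
\end{itemize}
In both cases we prescribe all the rings in a box of bounded size around $y$. For disjoint boxes these events are conditionally independent.

Let $b=\min\{L,\lceil e^{\beta\gamma/2}\rceil\}$, and suppose that a segment of $b$ sites is covered. By (a), some site of a given adjacent parallel segment is covered within a geometric time of mean $Ce^{\beta\gamma}/b$. By (b), the rest of that segment is covered within $b-1$ further geometric times of mean $C$.

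Fix a target site $z$. Starting at time $\hat S^j$, cover a horizontal segment of length $b$ by rule (a). Move it vertically around the torus, and then move a vertical segment horizontally to $z$. The total time is stochastically bounded by a sum of independent geometric variables. Each has mean at most $Ce^{\beta\gamma}$, and the means add up to at most
\[
C\big[be^{\beta\gamma}+L(e^{\beta\gamma}/b+b)\big]\le Ct_{\mathrm g}.
\]
Apply the exponential Chebyshev inequality with parameter $ce^{-\beta\gamma}$. The sum exceeds a large multiple of $t_{\mathrm g}$ with probability at most $\exp(-t_{\mathrm g}e^{-\beta\gamma})\le\exp(-e^{\beta\gamma/2})$. A union bound over $z$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:upper}]
If $L\to\infty$, place in $\Lambda$ a family of $\lfloor L/M\rfloor^2$ disjoint square boxes of a large fixed side $M$. If $L$ is constant, use the single box $\Lambda$. Divide time into windows of length $s$.

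A \emph{trial} of level $j$ is associated with a box $B$ and a window. It starts from the constant configuration $j-1$ and uses only the clocks of level $j$ in $B$ during that window. It \emph{succeeds} if at some time all its spins in $B$ equal $j$. Distinct trials are independent. By Proposition~\ref{p:box} and \eqref{e:count}, if $M$ and then $\beta$ are large, each succeeds with probability at least
\[
(1-\varepsilon)\,\frac{|B|}{L^2}\,\frac s\theta .
\]
Discarding successes by independent coin tosses, we may assume equality.

Number the windows that start at or after $S^{j-1}$, and let $N_j$ be the number of the first one containing a success of level $j$. The variables $S^{j-1},N_1,\dots,N_{j-1}$ depend only on the clocks and coins of levels below $j$. Hence $N_1,\dots,N_n$ are independent and geometric, and $sN_j/\theta$ converges in law to an exponential variable of rate $1-\varepsilon$.

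Call a trial \emph{clean} if $\sigma^{j-1}=j-1$ on its box and on the adjacent sites throughout its window. During a clean trial, $\sigma^j$ dominates the trial process on the box. So a clean success $j$--covers a site, provided $M$ is at least the side of $Q_1$. Cleanness depends only on the levels below $j$. By Lemma~\ref{l:pyr}(i), the mean number of successes that are not clean, in windows starting in $[S^{j-1},\beta\theta]$, is at most $C\beta se^{-\beta(4+h)}\to0$.

Lemma~\ref{l:growth} and induction on $j$ now show that, with probability tending to one,
\[
S^j\le\Sigma_j:=s(N_1+\dots+N_j)+Cjt_{\mathrm g}\qquad(1\le j\le n).
\]
Here we used that $\Sigma_n/\theta$ is tight, so that the cutoff $\beta\theta/2$ is not reached. Finally, Lemma~\ref{l:pyr}(i) with $u=0$ gives
\[
\EE\big[\,|\Lambda\setminus A_j(\sigma_{t\theta})|\,;\,S^j\le t\theta\big]\le CL^2e^{-\beta(4+h)}.
\]
Both assertions follow by Markov's inequality.
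\end{proof}

\subsection{Speed of growth}

\begin{proof}[Proof of Lemma~\ref{l:speed}]
Let $\eta_u$ be the process in which the moves leaving $\cS_1$ are suppressed, started from $\mu_\beta(\cdot\,|\,\cS_1)$. It is stationary and its law is tame. Call a suppressed move made before time $t\theta$ a \emph{seed}. A seed either would enlarge a cluster belonging to $\cP$, or is one of the moves in \eqref{e:flux}. By Lemmas~\ref{l:iso} and~\ref{l:tame}, seeds occur at mean rate at most $Ce^{-\beta\Gamma}$ per site.

Let $\sigma'_u$ be the unrestricted process started from $\eta_0$. It dominates both $\sigma_u$ and $\eta_u$. A \emph{discrepancy} is a site where $\sigma'>\eta$. We first prove that
\begin{equation}
\label{e:disc}
\PP(o\text{ is a discrepancy at some time }u\le t\theta)\le Ct^2\lambda^{-3}+o(1).
\end{equation}

\emph{Step 1: two typical events.} For a small constant $\varepsilon>0$, let
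\[
b=\varepsilon e^{\beta\gamma/2},\qquad w=\lceil50nb\rceil,\qquad N=\lceil t\theta/b+\beta\rceil .
\]
Then $w=o(L)$ by \eqref{e:Gamma}, and $N\le e^{\beta\Gamma}$ for large $\beta$. We use the windows $W_k=[kb,(k+1)b]$, $0\le k<N$, and we lift everything periodically to $\mathbb Z^2$. A \emph{chain} is a sequence of rings at increasing times, with consecutive rings at neighboring sites. Let $m=\lceil3\Gamma\rceil$ and $m_0=m\ell^2$. With probability tending to one, the following hold for all $k$ and all sites $x$ within distance $20wN$ of the origin.
\begin{itemize}
\item[(A)] No chain of $w$ rings in $W_k$ ends at $x$.
\item[(B)] The square of side $10w$ centered at $x$ contains at most $m_0$ sites of $A_1(\eta_{kb})$.
\end{itemize}
Indeed, there are at most $Ce^{4\beta\Gamma}$ pairs $(k,x)$. For each of them, (A) fails with probability at most $(8nb)^w/w!\le2^{-w}$. If (B) fails, then $m$ distinct clusters meet the square. By \eqref{e:peierls} this has probability at most $(Cw^2e^{-\beta(4-h)})^m\le Ce^{-6\beta\Gamma}$. We assume (A) and (B) from now on.

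\emph{Step 2: barriers.} Divide the columns into \emph{bands} of width $2n+2$ and the rows into \emph{blocks} of height $w$. The \emph{cell} $(a,i)$ is the part of band $a$ in the blocks $i-2,\dots,i+2$. It is \emph{open} in $W_k$ if, during $W_k$, it contains an upward ring with mark at most $e^{-\beta\gamma}$. This has probability at most $Cwbe^{-\beta\gamma}$, which is at most $2^{-6}$ if $\varepsilon$ is small.

Suppose that a cell is not open in $W_k$ and that $\sigma'_{kb}=0$ on it. We claim that throughout $W_k$ we have $\sigma'=0$ on its two central columns, within its three middle blocks. Let $g$ take the values
\[
n,\ n-1,\ \dots,\ 1,\ 0,\ 0,\ 1,\ \dots,\ n-1,\ n
\]
on the successive columns of the band. A violation $\sigma'(x)>g(x)$ cannot occur in the two outer columns, and in the other columns $D_x(g)\le1$. A violation in the cell is created by an upward move with $\sigma'(x)=g(x)$ and $D_x(\sigma')\ge2$. So some neighbor of $x$ is already a violation at that time. Tracing back gives a chain that starts at the top or bottom edge of the cell. By (A), it cannot reach the middle blocks. This proves the claim.

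\emph{Step 3: tracing a discrepancy backwards.} Suppose that there is a discrepancy in band $a$ and block $i$ at some time $u\le t\theta$ in $W_k$. A discrepancy can be created only by a seed, or by a ring next to an existing discrepancy. Ours is therefore joined to a \emph{source}, that is, to a seed in $W_k$ or a discrepancy at time $kb$, by a possibly empty chain of rings that create discrepancies. By (A), the source and the chain lie within distance $w$ of it, and so in the blocks $i-1,i,i+1$.

Among the cells $(a',i)$ containing a source, choose one that minimizes $d=|a'-a|$. If $d\ge2$, the chain crosses the $d-1$ bands next to band $a$ on one side, and $\sigma'\ge1$ at each of its sites just after the ring. The corresponding cells contain no source. By Step~2, each of them is open or meets $A_1(\eta_{kb})$. By (B), it follows that
\begin{equation}
\label{e:open}
\text{at least $d-1-m_0$ of the cells $(a'',i)$ with $0<|a''-a|\le d$ are open in $W_k$.}
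\end{equation}
These cells are disjoint on the torus, because $d\le w=o(L)$. For given $a,i,k,d$, the event \eqref{e:open} thus has probability at most $2^{2d}2^{-6(d-1-m_0)}=C_02^{-4d}$, where $C_0=2^{6(m_0+1)}$.

If the chosen cell contains a seed in $W_k$, we stop. Otherwise it contains a discrepancy at time $kb$, in band $a'$ and in one of five blocks, and we repeat the argument in $W_{k-1}$. There is no discrepancy at time zero. Starting from the origin, the procedure therefore stops at a seed after at most $N$ steps, and it stays in the region where (A) and (B) hold.

The events \eqref{e:open} for different windows are independent, and a step of size $d$ can be made in at most ten ways. Sum over the first window, the number $l$ of steps, and the steps themselves. The probability that the sizes of the steps add up to more than $C_1N$ is at most
\[
N\,2^{-C_1N}\sum_{l=1}^N\Big(\sum_{d\ge0}10\,C_0\,2^{-3d}\Big)^l,
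\]
which tends to zero if $C_1$ is large. Up to probability $o(1)$, the event in \eqref{e:disc} thus requires a seed in a fixed strip of at most $CN$ columns of the torus. The mean number of such seeds is at most
\[
CNL\,t\theta e^{-\beta\Gamma}\le CtN/L\le Ct^2\theta/(bL)+o(1)\le Ct^2\lambda^{-3}+o(1).
\]
This proves \eqref{e:disc}.

\emph{Step 4: conclusion.} As in the proof of \eqref{e:TF}, the bound \eqref{e:dens} shows that, with probability tending to one, $|A_1(\eta_u)|<L^2/4$ for all $u\le t\theta$. On this event, $T_1\le t\theta$ requires a quarter of the sites to have been discrepancies. Markov's inequality and \eqref{e:disc} prove the lemma for $j=1$.

By \eqref{e:disc} and \eqref{e:dens}, we also have $\PP(\sigma_u(o)\ge1)\le Ct^2\lambda^{-3}+o(1)$, uniformly in $u\le t\theta$. Since $\chi\ge0$ and $\chi(0)=0$, the first inequality in \eqref{e:key} gives $F_2(t)\le Ct^3\lambda^{-3}+o(1)$. The second gives $F_j(t)\le tF_{j-1}(t)+o(1)$. Together with \eqref{e:TF}, this proves the lemma for $j\ge2$.
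\end{proof}

Attractiveness is used throughout this section, and it fails when direct flips between extreme values are allowed. We make no claim about that dynamics in large volumes. Nor do we identify the limit law of $T_n/\theta$ when $L/\Lc$ has a finite positive limit.

\appendix
\section{General bounds}

The following facts are standard, at least for reversible chains \cite{BEGK,CNS,LL}. We include short proofs that do not use reversibility.

\begin{proposition}
\label{p:app}
In the setting of Section~\ref{s:gen}, let $Y$ and $Z$ be disjoint and not empty.
\begin{itemize}
\item[\rm(i)] Both $\capa$ and $\Phi$ are symmetric, and $Z_\beta\,\capa(Y,Z)\asymp e^{-\beta\Phi(Y,Z)}$.
\item[\rm(ii)] If $x\notin Y\cup Z$, then $\PP_x(\tau_Y<\tau_Z)\le Ce^{-\beta[\Phi(x,Y)-\Phi(x,Z)]}$.
\item[\rm(iii)] For every $x$,
\begin{equation}
\label{e:green}
\EE_x[\tau_Z]=\sum_{y\notin Z}\PP_x(\tau_y<\tau_Z)\,\frac{\mu_\beta(y)}{\capa(y,Z)} .
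\end{equation}
\item[\rm(iv)] Let $W\supset Z$ and $V\ge0$. Suppose that, for every $y\in W\setminus Z$, we have $\Phi(y,Z)\le H(y)+V$ and every move from $y$ out of $W$ costs more than $V$. Then, with probability tending to one, the chain started in $W$ reaches $Z$ using only moves of cost at most $V$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $f(x)=\PP_x(\tau_Y<\tau_Z)$. By stationarity,
\[
\capa(Y,Z)=\sum_x\mu_\beta(x)f(x)\,(f-p_\beta f)(x)=\frac12\sum_{x,y}\mu_\beta(x)p_\beta(x,y)[f(x)-f(y)]^2 .
\]
So the capacity is symmetric. Along an optimal self--avoiding path, some step changes $f$ by at least $1/|X|$, which gives the lower bound. The capacity increases with its second argument, and hence with both. It is thus at most $\capa(W,X\setminus W)=\sum_{x\in W,\,y\notin W}\mu_\beta(x)p_\beta(x,y)$, where $W$ consists of $Y$ and the states reached from $Y$ strictly below the height $\Phi(Y,Z)$. This gives the upper bound. The symmetry of $\Phi$ follows.

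(ii) Decomposing into excursions from $x$ bounds the probability by $\capa(x,Y)/\capa(x,Z)$.

(iii) Starting from $y$, the number of visits to $y$ before $\tau_Z$ is geometric, with mean $\mu_\beta(y)/\capa(y,Z)$.

(iv) By (i) and (iii), the mean hitting time of $Z\cup(X\setminus W)$ is at most $Ce^{\beta V}$. At each step, a move of cost larger than $V$ has probability at most $Ce^{-\beta(V+\delta)}$.
\end{proof}

\section{Nucleation estimate in a fixed box}

Let $B$ be a fixed square of $\mathbb Z^2$ or a fixed torus, of side at least $5\ell^2$. Let $A_t\subset B$ be the continuous--time chain that adds or removes one site at rate $e^{-\beta[E(A')-E(A)]_+}$, where $A'$ is the set after the move. It is a discrete--time chain run at the rings of a Poisson clock of rate $|B|$, so Proposition~\ref{p:app} applies. The capacity estimate below follows \cite{BM}.

\begin{proposition}
\label{p:box}
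With $s=e^{3\beta\gamma/2}$, we have
\[
\PP_\emptyset(\tau_B\le s)\ge[1-o(1)]\,s\,e^{-\beta\Gamma}\sum_{K\in\cP,\,K\subset B}\psi_K .
\]
\end{proposition}

\begin{proof}
Let $A\ne\emptyset,B$. If a site of $B\setminus A$ has at least two neighbors in $A$, adding it lowers $E$. Otherwise the components of $A$ are rectangles or stripes, and by (R) we can lower $E$ with a barrier at most $\gamma$. Thus $\Phi(A,\{\emptyset,B\})\le E(A)+\gamma$, and \eqref{e:green} gives $\EE_A[\tau_{\{\emptyset,B\}}]\le Ce^{\beta\gamma}$. Iterating Markov's inequality,
\begin{equation}
\label{e:rec}
\max_A\PP_A(\tau_{\{\emptyset,B\}}>s/\beta)\le\exp(-ce^{\beta\gamma/2}/\beta).
\end{equation}

Let $f(A)=\PP_A(\tau_B<\tau_\emptyset)$. The generator applied to $f$ vanishes outside $\{\emptyset,B\}$. At $\emptyset$ it equals
\[
\kappa=\sum_{\{A,A'\}}e^{-\beta\max\{E(A),E(A')\}}[f(A)-f(A')]^2,
\]
where the sum is over the unordered pairs differing by one site. Every set of $\ell(\ell-1)+1$ sites has perimeter at least $4\ell$, so $\Phi(\emptyset,B)\ge\Gamma$.

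Let $K\in\cP$ with $K\subset B$. By (R), its quasi--square is joined to $\emptyset$ strictly below $\Gamma$. The $k_K$ sets obtained by lengthening its protuberance lead downhill to a square of energy $\Gamma-h(\ell-1)<\Gamma-\gamma$, so they are joined to $B$ strictly below $\Gamma$. By Proposition~\ref{p:app}(ii), $f$ tends to $0$ on the quasi--square and to $1$ on these $k_K$ sets. Keep in $\kappa$ only the pairs joining them to $K$. Since $\min_v[v^2+k_K(1-v)^2]=\psi_K$, we get
\[
\kappa\ge[1-o(1)]\,e^{-\beta\Gamma}\sum_{K\in\cP,\,K\subset B}\psi_K .
\]

Let $u=s-s/\beta$. The chain stays at $\emptyset$ up to time $u$ with probability $\exp(-|B|ue^{-\beta(4-h)})\to1$. By Dynkin's formula,
\[
\EE_\emptyset[f(A_{u\wedge\tau_B})]=\kappa\,\EE_\emptyset\int_0^{u\wedge\tau_B}\mathbf 1\{A_v=\emptyset\}\,dv\ge[1-o(1)]\,\kappa s .
\]
By the Markov property, the left side is at most $\PP_\emptyset(\tau_B\le s)$ plus the quantity in \eqref{e:rec}, which is negligible.
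\end{proof}

\end{document}
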